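# Optimal compressive sensing of distinguishable objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Indyk, Price and Rachlin showed that $O(k\log_k N)$ sparse binary measurements of an $N$-pixel image suffice to locate half of its $k$ distinguishable objects, with probability $3/4$ and in cubic time, when $k\ge C\log N$. With the same number of measurements and the same column sparsity, up to constants, we locate all but an optimal number of the objects, and all of them when the noise is small. Our scheme tolerates polynomially more noise, works for every $k\ge2$, succeeds with high probability, and decodes in time $O(k\log N)$. We also prove matching lower bounds, which determine the trade-off between noise and number of measurements up to constant factors.

## 1. Introduction

### 1.1 The model

We use the model of [GIPR]. Fix integers $w\le w'$, a linear *feature map* $F:\mathbb R^{w'\times w'}\to\mathbb R^{\bar D}$, and a norm $\|\cdot\|_\Gamma$ on $\mathbb R^{\bar D}$. Implicit constants may depend on these. Linearity of $F$ is also used in the proof in [GIPR], and it holds for the examples there.

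An image is a $\sqrt N\times\sqrt N$ real array, extended by zeros. A *window* $c$ is a $w'\times w'$ square that meets the image, and $x_c$ is the restriction of $x$ to $c$. Thus the windows are the cells of the $w'^2$ shifted grids of [GIPR]. An *object* is a $w\times w$ array. Each placement $p$ of an object inside a window gives a linear map $F_p$ from objects to features.

The clean image $x$ consists of objects $o_1,\dots,o_k$ at positions with pairwise $\ell_\infty$-distance at least $w'$. Hence a window that contains one object meets no other. The objects are *distinguishable* at a known threshold $T$:
$$\|F_po_i\|_\Gamma>T,\qquad \|F_po_i-F_{p'}o_j\|_\Gamma>T\qquad\text{for all }p,p'\text{ and }i\ne j.$$
We measure $x'=x+\mu$. The noise has *level* $\nu>0$ if
$$\|\mu\|_F:=w'^{-2}\sum_c\|F\mu_c\|_\Gamma\le\nu T .$$
This is the noise measure of [GIPR], averaged over the shifts of the grid. The decoder knows $\nu$.

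Put
$$D=\min_p\operatorname{rank}F_p .$$
Distinguishability forces $D\ge1$. The mass feature has $D=1$. The mass-and-centroid feature of [GIPR] has $D=3$ when $w\ge2$.

The *column sparsity* of a matrix is the largest number of nonzero entries in a column. Running times are for a real RAM with the floor function and access to the hash functions that define the matrix. Logarithms without a base are binary.

### 1.2 Previous results

The main theorem of [GIPR] assumes $k\ge C\log N$ and $\nu=\gamma k$, where $\gamma$ and $w/w'$ are small constants. It gives a random $0/1$ matrix with $O(k\log_kN)$ rows and column sparsity $O(\log_kN)$. With probability $3/4$, the decoder returns $k$ cells of which at least $k/2$ contain an object. It runs in time $O(k^3\log_k^3N)$. We know of no later improvement of this theorem, and of no lower bound for the model.

The closest other results are the following.

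- Grant and Indyk [GI] construct locality-preserving matrices with $O(k\log N)$ rows.
- For general vectors, constant-factor sparse recovery needs $\Omega(k\log(N/k))$ rows [DIPW].
- For $C$-approximate $\ell_2/\ell_2$ recovery, Price and Woodruff [PW] prove the bounds $\Omega(k\log(N/k)/\log C)$ and $O(k\log^*k\,\log(N/k)/\log C)$. A scheme for general vectors cannot have the binary sparse matrices considered here; see the end of Section 5.
- Verification decoding [LM, SBB] peels a sparse linear system by finding exactly equal noiseless measurements.

### 1.3 New results

**Theorem 1.** Fix $\epsilon\in(0,1]$ and $\kappa>0$. For all $2\le k\le N$ there is a random $0/1$ matrix $A$ with $O(k\log_kN)$ rows and column sparsity $O(\log_kN)$ that has the following property. In each case below, a decoder given $Ax'$ lists $O(k)$ windows in time $O(k\log N)$. For every fixed input, the conclusion holds with probability at least $1-k^{-\kappa}$.

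- **(a)** If $\nu\le k^{1+1/D-\epsilon}$, then all but $O(\nu^{D/(D+1)})$ objects are contained in a listed window, and all but $O(\nu^{D/(D+1)})$ listed windows meet an object.
- **(b)** If $\nu\le k^{1-\epsilon}$ and $\|F\mu_c\|_\Gamma\le T/4$ for all $c$, then every window containing an object is listed, and every listed window meets an object.

| | [GIPR] | This paper |
|---|---|---|
| Rows | $O(k\log_kN)$ | the same, proved optimal |
| Column sparsity | $O(\log_kN)$ | the same, proved optimal |
| Range of $k$ | $k\ge C\log N$ | $k\ge2$ |
| Noise level | $\gamma k$ | $k^{1+1/D-\epsilon}$, optimal exponent |
| Objects missed at $\nu=\gamma k$ | $k/2$ | $O(k^{D/(D+1)})$, optimal |
| Objects missed without noise | $k/2$ | none |
| Failure probability | $1/4$ | $k^{-\kappa}$ |
| Decoding time | $O(k^3\log_k^3N)$ | $O(k\log N)$ |

Section 2 also shows how to obtain the exact output format of [GIPR]. Theorem 1 follows from a general trade-off, which estimates the features of all windows.

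**Theorem 2.** Fix $\kappa>0$. Let $2\le R\le k\le N$ and $s=1+\log_R(N/k)$. There is a random $0/1$ matrix with $O(ks)$ rows and column sparsity $O(s)$, and a decoder running in time $O(k\log N)$, with the following property. Suppose there are at most $k$ objects and $\nu\le(k/R)^{1+1/D}$. The decoder outputs vectors $\hat f_c$, of which $O(k)$ are nonzero. The expected number of windows violating
$$\|\hat f_c-Fx'_c\|_\Gamma\le \frac{R\nu T}{4k}\tag{1}$$
is at most $kR^{-\kappa}$.

Our lower bounds hold for a much weaker task. Fix a constant $C_0\ge1$. A *weak scheme* is a random real $m\times N$ matrix with an arbitrary decoder that lists at most $C_0k$ windows. For every input with $k$ objects and noise level $\nu$, at least $k/2$ objects must meet a listed window with probability at least $1/2$.

**Theorem 3.** Let $k\ge 2$, and let $N/k$ exceed a sufficiently large constant.

- **(a)** Every weak scheme has
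$$m=\Omega\left(k+\frac{k\log(N/k)}{\log(2+k^{1+1/D}/\nu)}\right).$$
In particular, $m=\Omega(k\log_kN)$ whenever $\nu=\Omega(1)$.
- **(b)** Every weak scheme with $0/1$ matrices and $m\le k^{O(1)}\log N$ has column sparsity $\Omega(\log_kN)$, even without noise.
- **(c)** Let $\nu$ lie between a sufficiently large constant and $k^{1+1/D}$. Any decoder that lists at most $C_0k$ windows misses $\Omega(\nu^{D/(D+1)})$ objects in expectation on some input, even if it sees every pixel.

Consequently, let $\nu=(k/R)^{1+1/D}$ with $R\le k$, and let $R$, $C_0$ and $N/k$ exceed suitable constants. Then the optimal number of rows of a weak scheme is
$$\Theta\left(k+k\,\frac{\log(N/k)}{\log R}\right).$$
In particular, when $N\ge k^2$, the $\epsilon$ in Theorem 1(a) cannot be replaced by $o(1)$. The constants in our upper bounds are large, and we have not optimized them.

**Method.** As in [GIPR], we hash windows using an error-correcting code and link buckets with similar features. Their scheme loses a constant fraction of the objects to hash collisions and to grid lines that cut objects. We remove both losses by peeling, in the spirit of verification decoding.

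The main difficulty is that fragments of objects can be large and need not be distinguishable. We therefore store in each bucket the features of a whole neighbourhood of each window. An undiscovered fragment is then accompanied by the distinguishable feature of its object, which exposes the collision. Peeling amplifies noise, so we stop it early and finish with a simple heavy-hitters sketch.

## 2. Reduction to anchored fields

Pad the image with zeros to a torus $\Omega=\mathbb Z_M^2$, where $M=\sqrt N+2w'$, and put $n=|\Omega|$. Index windows by their top-left corners. Let $B=\{-w'+1,\dots,w'-1\}^2$ and $b=|B|$. If a window $a$ contains an object, then every window meeting that object lies in $a+B$.

A *field* is a map $y:\Omega\to\mathbb R^{\bar D}$. From now on $\|\cdot\|$ is the maximum norm, and
$$\psi(y)=\sum_{u\in\Omega}\min(1,\|y_u\|).$$
The function $\psi$ is subadditive. Call $y$ *$(k,L)$-anchored* if $y=f+e$ and there is a set $S\subseteq\Omega$ of at most $k$ *anchors* such that:

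- **(A1)** $f$ vanishes outside $S+B$, and $\|f_a\|>2$ for all $a\in S$.
- **(A2)** Every closed ball of radius $5$ contains $f_a$ for at most $L$ anchors $a$.
- **(A3)** $\psi(e)\le L$.

A *subset measurement* is a sum $\sum_{u\in I}y_u$ with $I\subseteq\Omega$. The *overlap* of a family of these is the largest number of its sets that contain one point.

**Proposition 4.** Fix $\kappa\ge1$. Let $2\le R\le k\le n$ and $s=1+\log_R(n/k)$. There are $O(ks)$ random subset measurements with overlap $O(s)$, and a decoder running in time $O(k\log n)$, with the following property. For every $(k,k/R)$-anchored $y$, the output $\hat y$ has support of size $O(k)$, and
$$\mathbb E\,\#\{u:\|\hat y_u-y_u\|>2\}\le kR^{-\kappa}.$$

We prove this in Sections 3 and 4.

**Proof of Theorem 2.** Put $\lambda=R\nu/k$, so that $\lambda^D\le k/R$. Choose a constant $\chi$ with $\|v\|_\Gamma\le\chi\|v\|/8$ for all $v$, and set
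$$y_u=\frac{\chi}{\lambda T}Fx'_u .$$
By linearity, a subset measurement of $y$ can be computed from $\sum_{u\in I}x'_u$. This takes $w'^2$ rows with entries in $\{0,1\}$. The column sparsity is at most $w'^2$ times the overlap.

Fix a placement $p$ with $\operatorname{rank}F_p=D$. The *reference window* of an object is the window that contains it in placement $p$. The scaled clean features $\chi F_po_i/(\lambda T)$ of the reference windows lie in a $D$-dimensional subspace and are $8/\lambda$-separated. By comparing volumes, a ball of radius $5$ contains $O(1+\lambda^D)=O(k/R)$ of them.

Let $S$ consist of the reference windows whose scaled clean feature has norm greater than $2$. This omits $O(k/R)$ objects. Let $f$ be the scaled clean field restricted to $S+B$. Then $e=y-f$ is the scaled noise plus a field supported on $O(k/R)$ windows. Hence
$$\psi(e)=O(\nu/\lambda+k/R)=O(k/R).$$
So $y$ is $(Ck,Ck/R)$-anchored for a constant integer $C$.

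If $Ck>n$, measure every pixel. Otherwise apply Proposition 4 with $Ck$ in place of $k$ and a larger $\kappa$. After rescaling, an error of at most $2$ gives (1). ∎

**Proof of Theorem 1.** Replace $k$ by $\max(k,\lceil2^{2/\epsilon}\rceil)$, which changes the resource bounds only by constant factors. If this exceeds $N$, measure every pixel. Otherwise apply Theorem 2 with $R=k^{\epsilon/2}$ and exponent $2(\kappa+1)/\epsilon$. Then $s=O(\log_kN)$ and $(k/R)^{1+1/D}\ge k^{1+1/D-\epsilon}$. By Markov's inequality, (1) holds for all windows with probability at least $1-k^{-\kappa}$.

For a parameter $\Lambda\ge\max(1,R\nu/k)$, list the windows with $\|\hat f_c\|_\Gamma>\Lambda T/2$. Call $c$ *noisy* if $\|F\mu_c\|_\Gamma>\Lambda T/4$. There are $O(\nu/\Lambda)$ noisy windows. Every other window satisfies $\|\hat f_c-Fx_c\|_\Gamma\le\Lambda T/2$. Such a window is listed if $\|Fx_c\|_\Gamma>\Lambda T$, and it is not listed if it meets no object.

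For (b), take $\Lambda=1$. No window is noisy, and the claim follows.

For (a), take $\Lambda=\max(1,\nu^{1/(D+1)})$. This is allowed because $\nu^{D/(D+1)}\le k/R$. The number of reference windows with $\|Fx_c\|_\Gamma\le\Lambda T$ is zero if $\Lambda=1$, and $O(\Lambda^D)$ otherwise. Both this number and $\nu/\Lambda$ are $O(\nu^{D/(D+1)})$. ∎

For general $R$, the same thresholding applied to Theorem 2 misses $O(k/R)$ objects in expectation. It therefore gives a weak scheme once $R$ and $C_0$ exceed suitable constants.

**The output format of [GIPR].** Let $\nu=\gamma k$, $\alpha=w/w'$ and $\epsilon=1/\bar D$. Use $\Lambda=\max(1,\nu^{1/(\bar D+1)})$. Packing in $\mathbb R^{\bar D}$ applies to every placement. So, with $O(\gamma k)$ exceptions, every window containing an object is listed and every listed window meets an object.

A random grid cuts each object with probability at most $2\alpha$. It therefore cuts at most $16\alpha k$ objects with probability at least $7/8$. Keep the listed cells of this grid, and truncate or pad the list to $k$ cells. At least $(1-64\alpha-O(\gamma))k$ of them contain an object. This is at least $k/2$ for small $\alpha$ and $\gamma$.

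## 3. Peeling

Fix a $(k,L)$-anchored field $y=f+e$ with $L=k/R$. Put $H=S+B+B$, so that $|H|\le b^2k$. This section proves the following.

**Lemma 5.** There is a constant $\zeta\in(0,1/16]$ such that, within the resources of Proposition 4, one can compute a field $\hat y$ with support of size $O(k)$ that satisfies
$$\psi(y-\hat y)=O(kR^{-2\zeta})$$
with probability $1-O(R^{-1/4})$.

### 3.1 The measurements

We use Spielman's theorem [Sp]: there is a constant $\delta\in(0,1)$ such that $h$-bit messages can be encoded in $O(h)$ bits, and decoded from a $\delta$ fraction of errors, both in time $O(h)$. Set
$$\eta=\frac{\delta}{108b^2},\qquad P=\lceil2/\eta\rceil,\qquad K=\lceil\sqrt R\rceil,\qquad G=\lceil2b^2k/K\rceil .$$
Let $Q$ be the least power of two with $Q\ge2^{2/\eta}K$, and put $q=GQ$. Then $|H|\le q=O(k)$.

Write each $u\in\Omega$ injectively as $(u',u'')\in\mathbb Z_G\times[\lceil n/G\rceil]$. Interleaving $\log Q$ copies of Spielman's code gives a code $\operatorname{Enc}(u'')\in\mathbb Z_Q^\ell$ with $P\le\ell=O(s)$. It corrects $\delta\ell$ symbol errors, so distinct codewords differ in more than $\delta\ell$ positions. Encoding and decoding take time $O(\ell\log Q)=O(\log n)$. Put $\theta=\delta\ell/2$.

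Choose independent, uniformly random functions $\phi:[\lceil n/G\rceil]\to\mathbb Z_G$ and $\pi_1,\dots,\pi_\ell:\Omega\to\mathbb Z_Q$. Define
$$g(u)=u'+\phi(u''),\qquad\sigma_j(u)=\pi_j(u),\qquad\sigma_{\ell+j}(u)=\pi_j(u)+\operatorname{Enc}(u'')_j\quad(j\le\ell).$$
We call $g(u)$ the *group* of $u$. For $j\le2\ell$, *table* $j$ partitions $\Omega$ into $q$ *buckets* according to $(g(u),\sigma_j(u))$. Write $\beta_j(u)$ for the bucket of $u$. Tables $1,\dots,P$ are the *pivot tables*, and their buckets are *pivot buckets*.

For every bucket $\beta$ and every $\Delta\in B$, we measure $\sum_{u\in\beta}y_{u+\Delta}$. These are $O(ks)$ subset measurements with overlap $O(s)$.

Distinct points with the same second coordinate $u''$ lie in different groups. Together with the properties of the code, this gives:

- **(H1)** Any $h$ distinct points lie in a common group with probability either $0$ or $G^{1-h}$.
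- **(H2)** Distinct points of one group lie in different buckets in more than $2\theta$ tables.
- **(H3)** Given $g(u)$ and a guess for each $\beta_j(u)$, with at most $2\theta$ guesses wrong, we can find $u$ in time $O(\log n)$.

For (H3), decode the differences $\sigma_{\ell+j}-\sigma_j$ to get $u''$, and then use $u'=g(u)-\phi(u'')$.

### 3.2 Two properties of the hashing

Given $U\subseteq H$, say that $u\in U$ *collides* in table $j$ if $\beta_j(u)$ contains another point of $U$. Call a group *regular* if the following holds for each of the three families of tables
$$\{1,\dots,P\},\qquad\{1,\dots,\ell\},\qquad\{\ell+1,\dots,2\ell\}.$$
For every set $U\subseteq H$ inside the group, there are at most $2\eta d|U|$ colliding pairs $(u,j)$ with $j$ in the family, where $d$ is the size of the family.

Next, let $\Delta\in B$, let $i$ be a pivot table, and let $j$ be any table. A point $u$ with $u+\Delta\in S$ has a *$(\Delta,i,j)$-coincidence* if there are disjoint, possibly empty, sets $J,J'\subseteq H\setminus\{u\}$ such that $J\subseteq\beta_i(u)$, the set $J'$ lies in one bucket of table $j$ in the group of $u$, and
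$$\Big\|f_{u+\Delta}+\sum_{v\in J}f_{v+\Delta}-\sum_{v\in J'}f_{v+\Delta}\Big\|\le5.\tag{2}$$
Call $u$ *confusable* if, for some $\Delta$ and $i$, it has a $(\Delta,i,i)$-coincidence or has $(\Delta,i,j)$-coincidences for more than $\theta/2$ values of $j$.

Both definitions quantify over all subsets. This is what allows the decoder to reuse the same tables adaptively.

**Lemma 6.** Let $E$ be the number of points of $H$ that are confusable or lie in an irregular group. Then $\mathbb E[E]=O(k/\sqrt R)$.

*Proof.* Fix $u\in H$. The number of other points of $H$ in its group has mean at most $|H|/G\le K/2$. By (H1), it is a sum of indicators with nonpositive covariances, so its variance is also at most $K/2$. By Chebyshev's inequality, the group has more than $K$ points of $H$ with probability at most $2/K$.

Condition on $g$, and suppose that the group has at most $K$ points of $H$. Within each of the three families, the $d\ge P$ functions $\sigma_j$ are independent and uniform. For a set $U$ of size $h$, reveal its $hd$ values one at a time. Each repeats an earlier value in its table with conditional probability at most $h/Q$. The number of colliding pairs is at most twice the number of repeats. So $U$ violates regularity for this family with probability at most
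$$2^{hd}(h/Q)^{\eta hd}\le2^{-hd}(h/K)^{2h}.$$
There are at most $(\mathrm eK/h)^h$ such sets, and $d\ge4$. The union bound is therefore at most
$$\sum_{h=1}^K\Big(\frac h{4K}\Big)^h\le\frac1K\sum_{h\ge1}h4^{-h}\le\frac1K.$$
Hence the group of $u$ is irregular with probability at most $5/K$.

Now fix $(\Delta,i,j)$. For each pair $(J,J')$, at most $L$ points $u$ with $u+\Delta\in S$ satisfy (2), by (A2). For each such $u\notin J\cup J'$, the required hashing event has probability at most
$$G^{-|J|-|J'|}\cdot Q^{-|J|}\cdot Q^{1-|J'|}=Q\,q^{-|J|-|J'|}.$$
This uses (H1) and the independence of the $\pi$-values of distinct points. It does not require tables $i$ and $j$ to be independent.

The expected number of points with a $(\Delta,i,j)$-coincidence is thus at most
$$LQ(1+1/q)^{2|H|}\le\mathrm e^2LQ.$$
So the expected number of confusable points is at most $bP(1+4\ell/\theta)\mathrm e^2LQ=O(k/\sqrt R)$. ∎

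Sections 3.3 and 3.4 are deterministic.

### 3.3 The decoder

The decoder keeps a set $Z$ of *accepted* points and a field $\hat y$ supported on $Z$. Initially $Z=\emptyset$. The *candidates* are the points of
$$\mathcal C=\big(\{u\in Z:\|\hat y_u\|>1\}+B\big)\setminus Z .$$
The *residual* of a bucket is
$$r(\beta)=\Big(\sum_{u\in\beta}(y-\hat y)_{u+\Delta}\Big)_{\Delta\in B},$$
and $r_0(\beta)$ is its component at $\Delta=0$.

Two buckets *match* if they belong to the same group and the coordinatewise floors of their residuals differ by at most $1$ in every coordinate. So buckets of one group match if their residuals are within distance $1$. Conversely, matching buckets have residuals within distance $2$.

In one *round*, the decoder does the following for each pivot bucket $\beta$, using the state at the start of the round.

1. **Propose.** If $\beta$ contains exactly one candidate, propose it. If $\beta$ contains no candidate and $\|r_0(\beta)\|>1$, choose in each table a bucket that matches $\beta$, or any bucket of the group if none does. Apply (H3) to these guesses, and propose the result if it is a point of $\beta\setminus Z$. In all other cases propose nothing.
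2. **Test.** A proposed point $c$ *passes through* $\beta$ if $\beta_j(c)$ matches $\beta$ for all but at most $\theta$ tables $j$.

At the end of the round, each point $c$ that passed is added to $Z$. We set $\hat y_c=r_0(\beta)$ for one bucket $\beta$ through which it passed.

### 3.4 Analysis of one round

For the state at the start of the round, define
$$V=(S+B)\setminus Z,\qquad\omega_u=\|e_u\|+\mathbf 1_{u\in Z}\|\hat y_u-f_u\|,$$
$$\Psi=\sum_u\min(1,\omega_u),\qquad\Phi=b|V|+|\mathcal C|.$$
Here $\Psi$ measures accumulated error and $\Phi$ measures remaining work. At each point $u$, the field $y-\hat y$ differs from $f\mathbf 1_V$ by at most $\omega_u$.

Define the *ideal residual* $r^*(\beta)$ like $r(\beta)$, with $f\mathbf 1_V$ in place of $y-\hat y$. Call $\beta$ *clean* if
$$\sum_{u\in\beta}\sum_{\Delta\in B}\omega_{u+\Delta}\le1/2,$$
and *dirty* otherwise. A clean bucket satisfies $\|r(\beta)-r^*(\beta)\|\le1/2$. Each table has at most $2b\Psi$ dirty buckets.

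Call $u$ *tainted* if $\omega_v>1$ for some $v\in u+B$. There are at most $b\Psi$ tainted points, and none lies in a clean bucket. Call $u$ *marked* if $u+B$ contains a point of $S\setminus Z$. We need two facts.

- **(F1)** *Every candidate outside $H$ is tainted.* Such a candidate lies in $v+B$ for some $v\in Z$ with $\|\hat y_v\|>1$. Since $v\notin S+B$, we have $f_v=0$, so $\omega_v>1$.
- **(F2)** *Every $u\in V$ is marked, a candidate, or tainted.* Take an anchor $a\in u+B$. If $a\notin Z$, then $u$ is marked. If $a\in Z$ and $\|\hat y_a\|>1$, then $u$ is a candidate. Otherwise $\omega_a>1$ by (A1).

Let $\beta$ be a pivot bucket and $u\in\beta$. A table *misleads* $(u,\beta)$ if it has a bucket that matches $\beta$ and does not contain $u$. Call $\beta$ *good* if it is clean and, for every marked $u\in\beta$, at most $\theta$ tables mislead $(u,\beta)$. Otherwise call $\beta$ *bad*.

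**Lemma 7.** There are $O(\Psi+E)$ bad pivot buckets.

*Proof.* Fix a pivot table $i$. At most $2b\Psi+E$ of its buckets are dirty or contain a confusable point. Let $\mathcal B$ be the set of its remaining bad buckets.

Take $\beta\in\mathcal B$. It contains a marked, non-confusable point $u$ such that more than $\theta$ tables mislead $(u,\beta)$. Choose $\Delta\in B$ with $u+\Delta\in S\setminus Z$.

Suppose that a bucket $\beta'\not\ni u$, of table $j$ and the same group, satisfies $\|r^*(\beta)-r^*(\beta')\|\le5$. Look at component $\Delta$ and cancel common terms. This gives a $(\Delta,i,j)$-coincidence for $u$, with
$$J=\{v\in\beta\setminus\beta':v\ne u,\ v+\Delta\in V\},\qquad J'=\{v\in\beta'\setminus\beta:v+\Delta\in V\}.$$
We use this observation twice.

First, matching clean buckets have ideal residuals within distance $3$. So at most $\theta/2$ tables mislead $(u,\beta)$ through a clean bucket. Hence more than $\theta/2$ dirty buckets match $\beta$.

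Second, no bucket matches two distinct members of $\mathcal B$. Otherwise their ideal residuals would be within distance $5$, giving a $(\Delta,i,i)$-coincidence for a non-confusable point.

There are at most $4\ell b\Psi$ dirty buckets in all. Thus $|\mathcal B|\le8\ell b\Psi/\theta=O(\Psi)$. Now sum over the $P$ pivot tables. ∎

**Lemma 8.** If $c$ passes through a good bucket $\beta$, then
$$\|r_0(\beta)-f_c\|\le\sum_{u\in\beta}\omega_u\le1/2 .$$

*Proof.* Since $c\in\beta\setminus Z$, it suffices to show that $\beta$ contains no point $u\in V$ other than $c$. By the proposal rule, such a $u$ is not a candidate. It is not tainted, so it is marked by (F2).

Consider a table $j$ with $\beta_j(c)\ne\beta_j(u)$. Either $\beta_j(c)$ does not match $\beta$, or table $j$ misleads $(u,\beta)$. Each alternative occurs for at most $\theta$ tables. This contradicts (H2). ∎

**Lemma 9.** The round accepts at least $\Phi/(6b^2)-O(\Psi+E)$ points.

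*Proof.* Define the set of *targets* $\mathcal T=(S\setminus Z)\cup(\mathcal C\cap H)$. By (F1) and (F2),
$$|\mathcal C|\le|\mathcal T|+b\Psi,\qquad|V|\le(b+1)|\mathcal T|+b\Psi.$$
Therefore
$$|\mathcal T|\ge\Phi/(3b^2)-\Psi.\tag{3}$$

Put $U=(V+B)\cup(\mathcal C\cap H)$. Then $\mathcal T\subseteq U\subseteq H$ and $|U|\le\Phi$. Only points of $U$ contribute to ideal residuals. With collisions taken relative to $U$, discard the following targets.

1. Those in irregular groups. There are at most $E$.
2. Those in regular groups that collide in every pivot table. There are at most $2\eta|U|$.
3. Those in regular groups that collide in more than $\theta/2$ tables. There are at most $4\eta\ell|U|/(\theta/2)=16\eta|U|/\delta$.
4. Those that are the only point of $U$ in some bad pivot bucket. There are $O(\Psi+E)$, by Lemma 7.
5. Those that are the only point of $U$ in more than $\theta/2$ dirty buckets. There are at most $4\ell b\Psi/(\theta/2)=O(\Psi)$.

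Items 2 and 3 together discard at most $18\eta\Phi/\delta=\Phi/(6b^2)$ targets. By (3), it remains to show that every surviving target $c$ passes.

The point $c$ is the only point of $U$ in some good pivot bucket $\beta$. For all but at most $\theta$ tables $j$, the bucket $\beta_j(c)$ is clean and contains no other point of $U$. Each such bucket has the same ideal residual as $\beta$, so it matches $\beta$. Thus $c$ passes if $\beta$ proposes it.

By (F1), $\beta$ contains no candidate other than possibly $c$. If $c$ is a candidate, it is proposed. Otherwise $c\in S\setminus Z$, so $c$ is marked and $\|r_0(\beta)\|>3/2$. The decoder then chooses $\beta_j(c)$ in every table that does not mislead $(c,\beta)$ and in which $\beta_j(c)$ matches $\beta$. At most $2\theta$ choices are wrong, so $c$ is proposed by (H3). ∎

**Lemma 10.** There is a constant $C_1\ge2$ such that the values $\Psi',\Phi'$ after the round satisfy
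$$\Psi'+E\le C_1(\Psi+E),\qquad\Phi'\le\Big(1-\frac1{6b^2}\Big)\Phi+C_1(\Psi+E).$$

*Proof.* Each pivot bucket proposes at most one point. An acceptance through a bad bucket increases $\Psi$ by at most $1$. By Lemma 8, an acceptance through a good bucket $\beta$ increases it by at most $\sum_{u\in\beta}\min(1,\omega_u)$. These last quantities sum to at most $P\Psi$. Lemma 7 now gives the first inequality.

For the second, insert the accepted points into $Z$ one at a time. Any insertion increases $\Phi$ by at most $b$. An insertion of $c$ through a good bucket decreases $\Phi$ by at least $1$:

- If $c\in V$, then $b|V|$ drops by $b$, and at most $b-1$ candidates are created.
- If $c\notin V$, then $f_c=0$, so $\|\hat y_c\|\le1/2$ by Lemma 8. Hence $c$ was proposed as a candidate. It leaves $\mathcal C$ and creates no candidates.

Lemmas 7 and 9 complete the proof. ∎

### 3.5 Proof of Lemma 5

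By Lemma 6 and Markov's inequality, $E\le kR^{-1/4}$ with probability $1-O(R^{-1/4})$. Assume this event. Initially $\Psi_0\le k/R$ and $\Phi_0\le b^2k$. Run
$$t^*=\lfloor\log R/(8\log C_1)\rfloor$$
rounds. By Lemma 10, for all $t\le t^*$,
$$\Psi_t+E\le2kR^{-1/8},\qquad\Phi_t\le b^2k\Big(1-\frac1{6b^2}\Big)^t+O(kR^{-1/8}).\tag{4}$$
At the end, $\psi(y-\hat y)\le|V|+\Psi=O(kR^{-2\zeta})$ for a constant $\zeta\in(0,1/16]$.

It remains to bound the time. A round needs to process only the *live* pivot buckets, namely those that contain a candidate or have $\|r_0\|>1$. A live bucket is dirty or meets $\mathcal C\cup V$, so there are $O(\Phi_t+\Psi_t)$ of them. By (4), their total number over all rounds is $O(k)$. If this bound is exceeded, the decoder stops and returns zero. Thus $|Z|=O(k)$ always.

For each table and group, keep the $Q$ buckets in a balanced search tree keyed by the floors of their residuals. Finding a match takes $3^{b\bar D}=O(1)$ searches. Also keep search trees for $Z$, for the candidates in each pivot bucket, and for the live buckets.

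Initialization takes time $O(\ell q\log Q+k\log k)=O(k\log n)$. Accepting a point changes $O(\ell)$ residuals and $O(1)$ candidates. So accepting a point or processing a live bucket takes time $O(\ell\log Q+\log k)=O(\log n)$. The total is $O(k\log n)$. ∎

## 4. Proof of Proposition 4

**Clean-up.** Let $z=y-\hat y$, with $\hat y$ from Lemma 5. We estimate $z$ by the standard digit-testing sketch (compare [CM]), using fresh randomness.

Put $Q_2=\lceil R^\zeta\rceil\ge2$ and $G_2=\lceil k/Q_2\rceil$. Now write points as $(u',u'')\in\mathbb Z_{G_2}\times[\lceil n/G_2\rceil]$. Assign $u$ to group $u'+\phi_2(u'')$, where $\phi_2$ is a random function. For each of the $O(s)$ base-$Q_2$ digits of $u''$, split every group into $Q_2$ buckets according to that digit, and measure the sum of $y$ over each bucket.

These are $O(ks)$ nonadaptive subset measurements with overlap $O(s)$. Subtracting $\hat y$ gives the same measurements of $z$ in time $O(ks)$.

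In each group, choose for each digit a bucket whose sum has largest norm. If the chosen digits name a point of the group, estimate $z$ at that point by the sum of $z$ over the whole group. Estimate $z$ by zero elsewhere. Call the result $\hat z$.

Call $u$ *isolated* if the sum of $\|z_v\|$ over the other points $v$ of its group is less than $1$. Two distinct points share a group with probability at most $1/G_2$. Apply Markov's inequality to the sum of the terms $\min(1,\|z_v\|)$. When the conclusion of Lemma 5 holds, it shows that $u$ fails to be isolated with probability at most
$$\psi(z)/G_2=O(R^{-\zeta}).$$

Suppose that $u$ is isolated. If its group selects $u$, the error at $u$ is less than $1$. If $\|z_u\|\ge2$, the group does select $u$: the buckets containing $u$ have sums of norm greater than $1$, and the other buckets of the group have sums of norm less than $1$. So in all cases $\|\hat z_u-z_u\|\le2$.

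Let $p_u$ be the probability that $\hat y+\hat z$ is *wrong* at $u$, meaning that it differs from $y_u$ by more than $2$. We have shown that $p_u\le\bar p=O(R^{-\zeta})$ for every $u$. A wrong point either lies in the support of the output or has $\|y_u\|>2$. There are $O(k)$ points of the first kind and at most $bk+L$ of the second. Hence $\sum_up_u=O(k)$.

**Amplification.** Take the coordinatewise median of $2h+1$ independent copies of the whole scheme. The median is wrong at $u$ only if at least $h+1$ copies are. So the expected number of wrong points is at most
$$2^{2h+1}\sum_up_u^{h+1}=O(k)\,(4\bar p)^h.$$
For $R$ at least a constant integer $R_0$, we have $4\bar p\le R^{-\zeta/2}$. A constant $h$ then makes the bound at most $kR^{-\kappa}$.

If $R<R_0$, replace $(k,R)$ by $(R_0k,R_0R)$. This preserves $L$, and it increases neither $s$ nor $kR^{-\kappa}$. If $R_0k>n$, measure each point separately instead. ∎

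**Remark on storage.** Section 3 uses the randomness of the hash functions only on the fixed set $H$. Section 4 needs only collision probability $O(1/G_2)$. Pagh and Pagh [PP] give hash functions with constant evaluation time, stored in $O(k)$ words, that are uniform on any fixed set of $O(k)$ keys except with probability $O(1/k)$. Using these, all the hash functions defining our matrix fit in $O(k)$ words.

## 5. Proof of Theorem 3

### 5.1 A hard distribution

There are distinguishable objects $o_1,o_2,\dots$ with
$$\|o_i\|_1=O(i^{1/D}T).\tag{5}$$
To construct them, choose $o_i$ uniformly from the $\ell_1$-ball of radius $\tau\ge T$. Every $F_p$ has rank at least $D$. So for each fixed $v$, the event $\|F_po_i-v\|_\Gamma\le T$ has probability $O((T/\tau)^D)$. Given the earlier objects, there are $O(i)$ such events to avoid. A suitable $\tau=O(i^{1/D}T)$ therefore works.

Fix $n_0=\Theta(N)$ object positions, called *sites*, on a lattice of spacing $2w'$. A window meets the $w\times w$ box of at most one site. A list therefore *hits* at most $C_0k$ sites. Since $N/k$ is large, we may assume
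$$C_0k/(n_0-k)\le1/8.\tag{6}$$
Let $X$ be the image obtained by placing $o_1,\dots,o_k$ at uniformly random distinct sites. We will also use that $\|\mu\|_F=O(\|\mu\|_1)$.

**Lemma 11.** Suppose a random list $\mathcal L$ of at most $C_0k$ windows hits at least $k/2$ objects of $X$ with probability at least $1/2$. Then the mutual information satisfies $I(X;\mathcal L)=\Omega(k\log(N/k))$.

*Proof.* By a union bound over sets of objects, a list independent of $X$ succeeds with probability at most $p_0=2^k(C_0k/n_0)^{k/2}$. Apply the data-processing inequality for relative entropy to the indicator of success. It gives
$$I(X;\mathcal L)\ge\tfrac12\log(1/p_0)-1=\tfrac k4\log\frac{n_0}{4C_0k}-1.\qquad∎$$

### 5.2 Part (a): the logarithmic term

We superpose signals at geometrically decreasing scales and add a small smoothing noise. This idea is from [DIPW].

By (5), $\|X\|_1\le M_0$ for some $M_0=O(k^{1+1/D}T)$. Let $X_0,\dots,X_{t-1}$ be independent copies of $X$. Let $W$ be independent of them and uniform on the Euclidean ball of radius $M_0/\sqrt N$ in $\mathbb R^N$, so that $\|W\|_1\le M_0$. For a large constant $C$, put
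$$\rho=2+Ck^{1+1/D}/\nu,\qquad Y=\sum_{i<t}\rho^{-i}X_i+\rho^{-t}W.$$

From $A$, $AY$ and $X_0,\dots,X_{i-1}$, one can compute $A(X_i+\mu_i)$, where $\mu_i$ is independent of $A$ and $\|\mu_i\|_1\le M_0/(\rho-1)$. This noise has level $\nu$, so the decoder succeeds on $X_i$ with probability at least $1/2$. The chain rule and Lemma 11 give
$$I(X_0,\dots,X_{t-1};AY\mid A)\ge t\cdot\Omega(k\log(N/k)).\tag{7}$$

For an upper bound, fix $A$. Replace it by a matrix with the same row space and $m'\le m$ orthonormal rows. This does not change the information. Writing $\mathsf h$ for differential entropy, the information equals
$$\mathsf h(AY)-\mathsf h(\rho^{-t}AW)=\mathsf h(AY)-\mathsf h(AW)+tm'\log\rho.$$
The vector $AY$ lies in a Euclidean ball of radius $2M_0$. By rotational invariance, $\mathsf h(AW)$ is a finite number that depends on $A$ only through $m'$. Hence the information is at most $tm\log\rho+C'$, where $C'$ depends on neither $A$ nor $t$.

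Compare this with (7) and let $t\to\infty$. We get $m\log\rho=\Omega(k\log(N/k))$.

### 5.3 Part (a): the linear term

Choose an object $o$ with $F_po\ne0$ for every $p$. Choose uniformly random distinct sites $t_0,\dots,t_k$, and let $v_i\in\mathbb R^m$ be the measurement of $o$ placed at $t_i$. Let $\xi_0,\dots,\xi_k$ be independent $\mathcal N(0,\sigma^2)$ variables. As $\sigma\to\infty$, the objects $\xi_io$ are distinguishable with probability tending to $1$. Put
$$Y=\sum_{i=0}^k\xi_iv_i,\qquad Y^{(j)}=Y-\xi_jv_j.$$

On input $Y^{(0)}$, the decoder hits $t_1$ with probability at least $1/4-o(1)$, by symmetry. On input $Y^{(1)}$, it hits $t_1$ with probability at most $1/8$, by (6). We show that these two inputs are close in distribution if $m$ is small.

Condition on $A$ and the sites. Put $\Sigma=\sum_iv_iv_i^{\mathsf T}$ and $\lambda_j=v_j^{\mathsf T}\Sigma^+v_j\in[0,1]$, where $\Sigma^+$ is the pseudoinverse. Then $\sum_j\lambda_j=\operatorname{rank}\Sigma\le m$.

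After a linear change of coordinates on the range of $\Sigma$, the laws of $Y$ and $Y^{(j)}$ are product measures that differ in one factor. That factor is $\mathcal N(0,1)$ for $Y$ and $\mathcal N(0,1-\lambda_j)$ for $Y^{(j)}$. If $\lambda_j<1$, the first density is at least $\sqrt{1-\lambda_j}$ times the second. So in all cases the total variation distance is at most $1-\sqrt{1-\lambda_j}\le\lambda_j$.

By symmetry, $\mathbb E\lambda_j\le m/(k+1)$. Comparing $Y^{(0)}$ and $Y^{(1)}$ through $Y$ and letting $\sigma\to\infty$ gives $2m/(k+1)\ge1/8$. Together with Section 5.2, this proves (a).

### 5.4 Part (b)

Let $d$ bound the column sparsity, where $1\le d\le m$. The vector $AX$ is determined by the $kw^2$ columns under the objects. Each column has at most $(\mathrm em/d)^d$ possible values. Lemma 11 therefore gives
$$d\log(\mathrm em/d)=\Omega(\log(N/k)).$$

Put $s_0=\log_k(N/k)$, so that $\log_kN=1+s_0$. If $s_0\le1$, the bound $d\ge1$ suffices. Otherwise $\log N\le2s_0\log k$, so $m\le k^Cs_0$ for a constant $C$. Writing $d=\vartheta s_0$, we get
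$$\vartheta\,\big(C\log k+\log(\mathrm e/\vartheta)\big)=\Omega(\log k).$$
This forces $\vartheta=\Omega(1)$.

### 5.5 Part (c)

Let $j=\lfloor c_0\,\nu^{D/(D+1)}\rfloor\le k$ for a small constant $c_0>0$. Let the noise cancel the objects $o_1,\dots,o_j$ of $X$. By (5), it satisfies $\|\mu\|_F=O(j^{1+1/D}T)$, which is at most $\nu T$ for small $c_0$.

Given the observed image, each cancelled object is uniform over at least $n_0-k$ sites. By (6), it is missed with probability at least $7/8$. Averaging gives a fixed input on which at least $7j/8$ objects are missed in expectation. ∎

**Distinguishability is necessary.** Suppose the objects are $k$ identical unit pixels, and $A$ is a $0/1$ matrix with column sparsity $d$. Then $Ax$ is a nonnegative integer vector with sum at most $kd$, so it takes at most $2^{m+kd}$ values. The proof of Lemma 11 then gives $m+kd=\Omega(k\log(N/k))$. So for, say, $N\ge k^2$ and large $k$, no scheme for general sparse vectors has the parameters of Theorem 1.

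## References

- **[CM]** G. Cormode and S. Muthukrishnan. What's hot and what's not: tracking most frequent items dynamically. *ACM Trans. Database Systems* 30(1), 2005.
- **[DIPW]** K. Do Ba, P. Indyk, E. Price and D. P. Woodruff. Lower bounds for sparse recovery. *SODA*, 2010. arXiv:1106.0365.
- **[GI]** E. Grant and P. Indyk. Compressive sensing using locality-preserving matrices. *SoCG*, 2013.
- **[GIPR]** R. Gupta, P. Indyk, E. Price and Y. Rachlin. Compressive sensing with local geometric features. arXiv:1208.2447, 2012.
- **[LM]** M. Luby and M. Mitzenmacher. Verification-based decoding for packet-based low-density parity-check codes. *IEEE Trans. Inform. Theory* 51(1), 2005.
- **[PP]** A. Pagh and R. Pagh. Uniform hashing in constant time and optimal space. *SIAM J. Comput.* 38(1), 2008.
- **[PW]** E. Price and D. P. Woodruff. Applications of the Shannon–Hartley theorem to data streams and sparse recovery. *ISIT*, 2012.
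- **[SBB]** S. Sarvotham, D. Baron and R. G. Baraniuk. Sudocodes: fast measurement and reconstruction of sparse signals. *ISIT*, 2006.
- **[Sp]** D. A. Spielman. Linear-time encodable and decodable error-correcting codes. *IEEE Trans. Inform. Theory* 42(6), 1996.
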